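\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\mh}{\hat{0}}
\newcommand{\Mh}{\hat{1}}
\newcommand{\jn}{\vee}
\newcommand{\mt}{\wedge}
\newcommand{\sbe}{\subseteq}
\newcommand{\spe}{\supseteq}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\be}{\beta}
\newcommand{\cl}{\operatorname{cl}}

\begin{document}

\title{Additive Elements and Converses\\ to the Partial Factorization Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Liu and Sagan generalized Stanley's Partial Factorization Theorem to
left-modular elements satisfying a rank-preserving hypothesis.
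We replace their hypotheses by one weaker condition, additivity, and prove
that it is necessary as well as sufficient for every element of every
Cohen--Macaulay lattice.
The proof rests on an inequality between Betti numbers which holds in all
finite lattices. Examples show that necessity fails for general lattices.
We also prove the converse of Blass and Sagan's Total Factorization Theorem.
Finally, we show that every join decomposition of a broken circuit complex
comes from a chain of modular flats. This proves a 1981 conjecture of
Brylawski and Oxley.
\end{abstract}

\section{Additive elements}

All lattices in this paper are finite. A lattice $L$ has least element $\mh$
and greatest element $\Mh$, and $y\prec z$ means that $z$ covers $y$.
We abbreviate the M\"obius value $\mu(\mh,y)$ to $\mu(y)$ and put
$H(L)=\{y\in L\mid\mu(y)\ne0\}$. For $x\in L$ we will make constant use of the
order ideal
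$$x^\perp=\{b\in L\mid b\mt x=\mh\}.$$

As in~\cite{LS}, we equip $L$ with a \emph{generalized rank function}, which
can be any $\rho:L\to\mathbb R$ with $\rho(\mh)=0$. The \emph{characteristic
polynomial} is then
$$\chi(L,t)=\sum_{y\in L}\mu(y)t^{\rho(\Mh)-\rho(y)}.$$
Whenever we call $L$ graded, it is understood that $\rho$ is the ordinary rank
function.

An element $x$ is \emph{left-modular} if $z\jn(x\mt y)=(z\jn x)\mt y$ for all
$z<y$. By \cite[Theorem 1.4]{LS}, this is equivalent to the condition
\begin{equation}\label{e_lm}
z<y\quad\Longrightarrow\quad x\mt z\ne x\mt y\ \text{ or }\ x\jn z\ne x\jn y.
\end{equation}
In a geometric lattice the left-modular elements are the \emph{modular} ones,
those for which $\rho(x\mt y)+\rho(x\jn y)=\rho(x)+\rho(y)$ for all $y$.
The following theorem was proved by Stanley~\cite{Sta71} for geometric
lattices, where the hypothesis on ranks is automatic, and by Liu and
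Sagan~\cite{LS} in general.

\begin{thm}[Partial Factorization Theorem]\label{t_LS}
Let $x$ be left-modular. Suppose that
$\rho(v\jn b)-\rho(u\jn b)=\rho(v)-\rho(u)$ for all $b\in H(L)\cap x^\perp$
and all $u\le v$ in $H([\mh,x])\cup\{x\}$. Then
\begin{equation}\label{e_fac}
\chi(L,t)=\chi([\mh,x],t)\sum_{b\in x^\perp}\mu(b)t^{\rho(\Mh)-\rho(x)-\rho(b)}.
\end{equation}
\end{thm}

Greene~\cite{Gre} derived Stanley's case from an identity in the M\"obius
algebra, and Ravagnani~\cite{Rav} gave a related decomposition of $\mu$ for
atomic lattices. Hallam and Sagan~\cite{HS} and Hallam~\cite{Hal} used quotient
posets to obtain factorizations into linear factors, including some converses.
In another direction, Brylawski and Oxley~\cite{BO} lifted~\eqref{e_fac} to a
join decomposition of the broken circuit complex (see Section~\ref{s_nbc} for
the definitions), and they proposed the following converse.

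\begin{conj}[Brylawski and Oxley, \cite{BO}]\label{c_BO}
If the reduced broken circuit complex of a geometric lattice, for some order
of the atoms, has a nontrivial join decomposition, then the lattice has a
modular element other than $\mh$, $\Mh$ and the atoms.
\end{conj}

Bj\"orner and Ziegler~\cite{BZ} settled the case where all the factors have
dimension zero. The case where one factor is already known to be supported on
a flat which comes first in the order is treated in~\cite{BO}; see
also~\cite{DGT}. As far as we know, the general case has remained open.

Our aim is to determine when the converse of Theorem~\ref{t_LS} holds, both
for the polynomial and for the complex. The relevant notion is as follows.

\begin{defn}
Let $x$ be any element of $L$.
\begin{enumerate}
\item An \emph{$x$-pair} is a pair $(u,b)\in[\mh,x]\times x^\perp$. Its
\emph{weight} is $\rho(u)+\rho(b)$ and its \emph{excess} is
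$\ep(u,b)=\rho(u\jn b)-\rho(u)-\rho(b)$.
\item The element $x$ is \emph{additive} if $\ep(u,b)=0$ for every $x$-pair
with $\mu(u)\mu(b)\ne0$.
\end{enumerate}
\end{defn}

That additivity implies~\eqref{e_fac}, with no modularity assumption, is a
quick consequence of Greene's identity. The substance of
Section~\ref{s_chi} is the reverse implication. Theorem~\ref{t_main} proves it
for a class which contains all elements of all Cohen--Macaulay lattices, where
\eqref{e_fac} turns out to be the case of equality in a general inequality.
Section~\ref{s_nc} applies this to non-crossing partitions.
Section~\ref{s_ex} shows that the reverse implication is false without some
hypothesis, even for left-modular elements of graded lattices. For these
elements the only obstacle is cancellation: once Betti numbers replace
M\"obius values, no hypothesis is needed (Theorem~\ref{t_poin}).
In Section~\ref{s_ll} we prove the converse of Blass and Sagan's theorem on LL
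lattices. The last section proves a strong form of Conjecture~\ref{c_BO},
which describes all join decompositions (Theorem~\ref{t_BO}).

First we compare additivity with the earlier hypotheses.

\begin{prop}\label{p_add}
Let $x\in L$.
\begin{enumerate}
\item If $x$ satisfies the hypotheses of Theorem~\ref{t_LS}, then it is
additive.
\item If $L$ is graded and $x$ is left-modular, then
$\ep(u,b)\ge\ep(x,b)=0$ for every $x$-pair $(u,b)$. So in this case $x$ is
additive if and only if it satisfies the hypotheses of Theorem~\ref{t_LS}.
\item If $L$ is geometric, then $x$ is additive if and only if it is modular.
\end{enumerate}
\end{prop}
\begin{proof}
For the first statement, take $u=\mh$ in Theorem~\ref{t_LS}.

For the second, \eqref{e_lm} shows that $y\mapsto y\jn x$ is strictly
increasing on $[\mh,b]$. Hence $\rho(b)\le\rho(b\jn x)-\rho(x)$, that is,
$\ep(x,b)\ge0$. Likewise $y\mapsto y\mt x$ is strictly increasing on
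$[u\jn b,x\jn b]$, so
$$\rho(x\jn b)-\rho(u\jn b)\le\rho(x)-\rho((u\jn b)\mt x)\le\rho(x)-\rho(u).$$
This says that $\ep(x,b)\le\ep(u,b)$, and $u=\mh$ gives $\ep(x,b)\le0$.

In a geometric lattice every excess is at most $0$, so modular elements are
additive by the second statement. Conversely, let $x$ be additive and
$y\in L$. Choose a complement $b$ of $x\mt y$ in $[\mh,y]$ with
$\rho(b)=\rho(y)-\rho(x\mt y)$. Then $b\in x^\perp$ and $x\jn b=x\jn y$. Since
$\mu$ never vanishes on a geometric lattice~\cite{Rot}, we get $\ep(x,b)=0$,
which is the modular equation for $x$ and $y$.
\end{proof}

In general additivity is strictly weaker. Take the hexagon with maximal chains
$\mh\prec a\prec a'\prec\Mh$ and $\mh\prec c\prec c'\prec\Mh$, and let
$\rho(y)$ count the atoms below $y$. Every element is additive, but only $\mh$
and $\Mh$ are left-modular.

\section{The characteristic polynomial}\label{s_chi}

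Our starting point is Greene's identity, with its short proof.

\begin{lem}[Greene, \cite{Gre}]\label{l_gre}
For any $x,y\in L$ we have $\mu(y)=\sum\mu(u)\mu(b)$, where the sum is over all
$x$-pairs with $u\jn b=y$.
\end{lem}
\begin{proof}
Summing the right side over all $y\le z$ gives
$$\Big(\sum_{u\le x\mt z}\mu(u)\Big)\Big(\sum_{b\le z,\ b\in x^\perp}\mu(b)\Big).$$
The first factor is $0$ unless $z\in x^\perp$. In that case it is $1$, and the
second factor is $\sum_{b\le z}\mu(b)$. So the right side satisfies the
recursion which defines $\mu$.
\end{proof}

To control the cancellation in this identity we pass to homology, with
coefficients in a fixed field $\mathbb K$. For $y>\mh$ let $\be_i(y)$ be the
dimension of the reduced homology group $\tilde H_{i-2}$ of the order complex of
the open interval $(\mh,y)$. Put $\be_0(\mh)=1$ and $\be_i(\mh)=0$ for
$i\ne0$. By Hall's theorem, $\mu(y)=\sum_i(-1)^i\be_i(y)$.

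The tools we need are borrowed from the theory of monomial resolutions. The
product below is in essence that of Herzog~\cite{Her}, and Lemma~\ref{l_res}
is a version of a theorem of Gasharov, Peeva and Welker~\cite{GPW}.

An \emph{$L$-complex} is a finite-dimensional chain complex $C$ with a
decomposition $C=\bigoplus_{y\in L}C^y$ into graded subspaces such that
$\partial C^y\sbe\bigoplus_{z\le y}C^z$. Each order ideal $I$ of $L$ gives a
subcomplex $C(I)=\bigoplus_{y\in I}C^y$, which is again an $L$-complex. We write
$$C[y]=C([\mh,y])/C([\mh,y)).$$
The tensor product of two $L$-complexes is an $L$-complex if we set
$(C\otimes D)^y=\bigoplus_{u\jn v=y}C^u\otimes D^v$. Note that
\begin{equation}\label{e_tens}
(C\otimes D)([\mh,z])=C([\mh,z])\otimes D([\mh,z]).
\end{equation}
Call $C$ a \emph{resolution} if $C^{\mh}=\mathbb K$, in degree $0$, and
$C([\mh,z])$ is acyclic for all $z>\mh$.

The standard example $S$ has as its basis in degree $i$ the chains
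$\mh<y_1<\dots<y_i$. Such a chain lies in $S^{y_i}$, the trivial chain spans
$S^{\mh}$, and the boundary is the alternating sum of the chains obtained by
omitting one $y_j$. For $z>\mh$ the complex $S([\mh,z])$ is, up to a shift, the
augmented chain complex of the cone $(\mh,z]$. So $S$ is a resolution.
Similarly $S[y]$, for $y>\mh$, is the augmented chain complex of $(\mh,y)$
shifted by two. Thus $\dim H_i(S[y])=\be_i(y)$ for all $y$.

\begin{lem}\label{l_res}
If $C$ is any resolution, then $\dim H_i(C[y])=\be_i(y)$ for all $i$ and $y$.
\end{lem}
\begin{proof}
By~\eqref{e_tens} and the K\"unneth formula, $D=S\otimes C$ is a resolution.
The chain map $c\mapsto1\otimes c$ takes $C^y$ into $D^y$. We claim that
$C(I)\to D(I)$ is an isomorphism on homology for every order ideal $I$. This is
clear if $I$ is empty or principal. Otherwise $I$ is the union of two smaller
ideals $I_1,I_2$, and the claim follows by induction from the five lemma and
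the exact sequences
$$0\to C(I_1\cap I_2)\to C(I_1)\oplus C(I_2)\to C(I)\to0$$
for $C$ and $D$. The five lemma now shows that $C[y]$ and $D[y]$ have the same
homology. By symmetry, so do $S[y]$ and $D[y]$.
\end{proof}

We can now give a cancellation-free counterpart of Lemma~\ref{l_gre}. Write
$\be(y;q)=\sum_i\be_i(y)q^i$, and order the $x$-pairs componentwise.

\begin{thm}\label{t_betti}
For any elements $x,y$ of any lattice we have, coefficientwise in $q$,
\begin{equation}\label{e_betti}
\be(y;q)\le\sum\be(u;q)\be(b;q),
\end{equation}
where the sum is over all $x$-pairs with $u\jn b=y$. Equality holds if the
pairs giving nonzero terms form an antichain.
\end{thm}
\begin{proof}
Let $T=S([\mh,x])\otimes S(x^\perp)$. By~\eqref{e_tens},
$$T([\mh,z])=S([\mh,x\mt z])\otimes S(x^\perp\cap[\mh,z]).$$
If $x\mt z>\mh$, the first factor is acyclic. If $x\mt z=\mh$, the second factor
is $S([\mh,z])$, which is acyclic for $z>\mh$. So $T$ is a resolution, and
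Lemma~\ref{l_res} shows that $T[y]$ has Poincar\'e polynomial $\be(y;q)$.

Let $\Pi$ be the poset of $x$-pairs with join $y$. As a vector space, $T[y]$ is
the sum of the $S^u\otimes S^b$ for $(u,b)\in\Pi$, and each order ideal of $\Pi$
spans a subcomplex. A linear extension of $\Pi$ therefore gives a filtration of
$T[y]$ whose successive quotients are the complexes $S[u]\otimes S[b]$. These
have Poincar\'e polynomials $\be(u;q)\be(b;q)$, so the long exact sequences of
the filtration give~\eqref{e_betti}.

Suppose that the pairs giving nonzero terms form an antichain $\Pi_1$. Let
$\Pi_0$ consist of the members of $\Pi$ lying strictly below some member of
$\Pi_1$. The ideals $\Pi_0\sbe\Pi_0\cup\Pi_1\sbe\Pi$ give a filtration of
$T[y]$ with three quotients. The first and last are filtered by acyclic
complexes, and so are acyclic. The middle one is the direct sum of the
$S[u]\otimes S[b]$ for $(u,b)\in\Pi_1$. This gives equality.
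\end{proof}

Theorem~\ref{t_betti} should be compared with the complementation formula of
Bj\"orner and Walker~\cite{BW}, which involves upper as well as lower
intervals. It should also be compared with a theorem of Adiprasito, Bj\"orner,
Hakavuori, Margaritis and Welker~\cite{ABHMW}. They too write an element with
homology as a join of two others, but they prescribe the two homological
degrees where we prescribe $x$.

Call $y$ \emph{bounded} if $\be_i(y)=0$ for all $i>\rho(y)$, and \emph{pure} if
$\be_i(y)=0$ for all $i\ne\rho(y)$. In a graded lattice every element is
bounded, for reasons of dimension. In a Cohen--Macaulay lattice every element
is pure. This covers all graded shellable lattices, and so all semimodular and
all supersolvable ones~\cite{Bjo80}. Here is our first main result.

\begin{thm}\label{t_main}
Let $x$ be any element of $L$. If $x$ is additive, then~\eqref{e_fac} holds.
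Conversely, \eqref{e_fac} implies that $x$ is additive under either of the
following hypotheses.
\begin{enumerate}
\item[i.] Every element of $L$ is bounded, and every element of
$[\mh,x]\cup x^\perp$ is pure.
\item[ii.] The lattice is graded, $x$ is left-modular, and
$(-1)^{\rho(y)}\mu(y)\ge0$ for all $y\in[\mh,x]\cup x^\perp$.
\end{enumerate}
\end{thm}
\begin{proof}
By Lemma~\ref{l_gre}, the left and right sides of~\eqref{e_fac} are
$$\sum\mu(u)\mu(b)t^{\rho(\Mh)-\rho(u\jn b)}\qquad\text{and}\qquad
\sum\mu(u)\mu(b)t^{\rho(\Mh)-\rho(u)-\rho(b)},$$
both sums being over all $x$-pairs. If $x$ is additive they agree term by term.

Now assume (i) or (ii). In both cases an $x$-pair with $\mu(u)\mu(b)\ne0$ has
as its weight an integer $k\ge0$, and $\mu(u)\mu(b)$ has sign $(-1)^k$. Let
$N_k(y)$ be the sum of $|\mu(u)\mu(b)|$ over the $x$-pairs of weight $k$ and
join $y$. Comparing the coefficients of $t^{\rho(\Mh)-k}$ in~\eqref{e_fac}
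gives
\begin{equation}\label{e_coef}
\sum_{\rho(y)=k}(-1)^k\mu(y)=\sum_{y\in L}N_k(y).
\end{equation}
Suppose that $x$ is not additive, and take the least $k$ such that $N_k(y)>0$
for some $y$ with $\rho(y)\ne k$. To contradict~\eqref{e_coef}, it suffices to
show that
\begin{equation}\label{e_loc}
(-1)^k\mu(y)\le N_k(y)\qquad\text{whenever }\rho(y)=k.
\end{equation}
Fix such a $y$. By the choice of $k$ we have $N_j(y)=0$ for $j<k$.

Under (i), Theorem~\ref{t_betti} says that $\be_j(y)\le N_j(y)$ for all $j$. So
$\be_j(y)=0$ for $j<k$, and the same is true for $j>k$ because $y$ is bounded.
Hence $(-1)^k\mu(y)=\be_k(y)\le N_k(y)$.

Under (ii), no excess is negative by Proposition~\ref{p_add}, so $N_j(y)=0$ for
$j>k$ as well. Lemma~\ref{l_gre} then gives equality in~\eqref{e_loc}.
\end{proof}

In view of Proposition~\ref{p_add}, case (ii) says that Liu and Sagan's
rank-preserving hypothesis is necessary in every graded lattice whose M\"obius
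function alternates in sign. In case (i) one can say what happens
when~\eqref{e_fac} fails. For an order ideal $I$, let $w_k(I)$ be the sum of
$|\mu(y)|$ over all $y\in I$ with $\rho(y)=k$.

\begin{cor}\label{c_CM}
Suppose that every element of $L$ is pure, as is the case when $L$ is
Cohen--Macaulay. Then for every $x\in L$ and every $k$,
$$w_k(L)\le\sum_{i+j=k}w_i([\mh,x])\,w_j(x^\perp).$$
Equality holds for all $k$ if and only if $x$ is additive.
\end{cor}
\begin{proof}
Sum the coefficients of $q^k$ in~\eqref{e_betti} over all $y$. Equality for all
$k$ is equivalent to~\eqref{e_fac}, so Theorem~\ref{t_main} applies.
\end{proof}

The sign hypothesis in (ii) becomes unnecessary if we keep track of the
homological degree. For an order ideal $I$ define
$$P(I)=\sum_{y\in I}\be(y;q)t^{\rho(y)}.$$
Then~\eqref{e_fac} is equivalent to the case $q=-1$ of the equation
\begin{equation}\label{e_poin}
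P(L)=P([\mh,x])\,P(x^\perp).
\end{equation}

\begin{thm}\label{t_poin}
Let $L$ be graded and $x\in L$. If $\ep(u,b)=0$ for every $x$-pair with
$\be(u;q)\be(b;q)\ne0$, then~\eqref{e_poin} holds. The converse is true
whenever $x$ is left-modular.
\end{thm}
\begin{proof}
Under the stated condition, the pairs giving nonzero terms in~\eqref{e_betti}
all have weight $\rho(y)$, so they form an antichain. Thus~\eqref{e_betti} is
an equality. Multiplying it by $t^{\rho(y)}$ and summing over $y$
gives~\eqref{e_poin}.

Conversely, \eqref{e_poin} at $t=1$ says that the sum of all the
inequalities~\eqref{e_betti} is an equality. So each of them is one, and
$P(L)=\sum\be(u;q)\be(b;q)t^{\rho(u\jn b)}$, summed over all $x$-pairs. Putting
$q=1$ and $t=2$ in~\eqref{e_poin} now gives
$$\sum\be(u;1)\be(b;1)\,2^{\rho(u)+\rho(b)}\big(2^{\ep(u,b)}-1\big)=0.$$
If $x$ is left-modular, every term is nonnegative by Proposition~\ref{p_add},
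and so every term is zero.
\end{proof}

\section{Non-crossing Partition Lattices}\label{s_nc}

Place $1,\dots,n$ in order around a circle, and read them modulo $n$. A
partition of these points is \emph{non-crossing} if the convex hulls of its
blocks are disjoint. Under refinement these partitions form a graded lattice
$NC_n$, the rank of a partition being $n$ minus the number of its blocks. This
lattice is shellable~\cite{Bjo80}, and $\mu(y)\ne0$ for all $y$ by Kreweras'
formula~\cite{Kre}. We omit singleton blocks from the notation, so the atoms
are the chords $\{i,j\}$. Those of the form $\{i,i+1\}$ are \emph{sides} and
the others are \emph{diagonals}.

\begin{prop}
Let $n\ge4$. Equation~\eqref{e_fac} holds for $x\in NC_n$ if and only if $x$ is
$\mh$, $\Mh$ or a side.
\end{prop}
\begin{proof}
By Theorem~\ref{t_main} we must find the additive elements. Clearly $\mh$ and
$\Mh$ are additive. So is each side $\{i,i+1\}$, because merging the blocks
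which contain $i$ and $i+1$ never creates a crossing.

Now let $x$ be additive, and suppose that there is a diagonal $u\le x$. If $b$
is a chord crossing $u$, then $\rho(u\jn b)=3$. So $b\notin x^\perp$, that is,
$b\le x$. Since $x$ is non-crossing, $u$ and $b$ lie in the same block of $x$.
Every point outside $u$ is on such a chord, so $x=\Mh$.

Otherwise, since any three points include the ends of a diagonal, all
non-singleton blocks of $x$ are sides. If there are two of them, let
$u=\{i,i+1\}/\{j,j+1\}\le x$ and $b=\{i+1,j\}/\{j+1,i\}$. Then $(u,b)$ is an
$x$-pair of excess $-1$, a contradiction.
\end{proof}

In particular, the left-modular element $x=\{1,\dots,n-1\}$ used in~\cite{LS}
is not additive. For $n=4$ the two sides of the inequality in
Corollary~\ref{c_CM} are $1,6,10,5$ and $1,6,11,6$.

\section{Two Counterexamples}\label{s_ex}

One might hope that~\eqref{e_fac} always implies additivity. We show that it
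does not, and that hypothesis (ii) of Theorem~\ref{t_main} ceases to suffice if
either the sign condition or left-modularity is dropped.

\begin{exa}
Here $L$ is graded and $x$ is left-modular. First let $K$ be the following
lattice of rank $4$. Its atoms are $1,\dots,5$. Its elements of rank $2$ are
$12$, $13$, $23$, which cover the atoms indicated, and $4'$, $5'$, which cover
only $4$ and only $5$, respectively. Its coatoms are an element $v$ covering
$12,13,23$, an element $w$ covering $4',5'$, and, for each of the five elements
$p$ of rank $2$, an element covering only $p$.

The subposet $N=K-\{v,w\}$ is closed under meets and is graded by the same rank
function. Since $\mu(v)=-1$ and $\mu(w)=1$, we have $\chi(N,t)=\chi(K,t)$.
Now let
$$L=(K\times\{0\})\cup(N\times\{1\})\sbe K\times\{0<1\}.$$
This is a graded lattice of rank $5$. The element $x=(\Mh_K,0)$ is left-modular
by~\eqref{e_lm}, and $x^\perp=\{\mh,b\}$ where $b=(\mh_K,1)$. The recursion for
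$\mu$ gives $\mu((y,0))=\mu_K(y)$ and $\mu((y,1))=-\mu_N(y)$. Hence
$$\chi(L,t)=t\chi(K,t)-\chi(N,t)=(t-1)\chi(K,t),$$
which is~\eqref{e_fac}. But $(v,0)\jn b=\Mh$, so this $x$-pair has excess $1$
and $x$ is not additive.
\end{exa}

\begin{exa}
Here $L$ is graded and $\mu$ alternates in sign. For $U\sbe\{1,\dots,5\}$ let
$r(U)$ be $|U|$, increased by $2$ if $\{1,2\}\sbe U$ and by a further $2$ if
$\{3,4\}\sbe U$. Define $\rho$ by interchanging the two values $r(1234)=8$ and
$r(1235)=6$. Then $\rho$ is still strictly increasing, and it is $1$ on the
atoms. Subdivide each cover $U\prec V$ of the Boolean algebra by
$\rho(V)-\rho(U)-1$ new elements. The result is a graded lattice $L$ whose rank
function extends $\rho$, and the old elements have the same meets and joins as
before.

Each new element covers exactly one element, which is not $\mh$. So $\mu$
vanishes on the new elements, and $\mu(U)=(-1)^{|U|}=(-1)^{\rho(U)}$ on the old
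ones. For $x=12$ the two sides of~\eqref{e_fac} are
$$\sum_U(-1)^{|U|}t^{9-\rho(U)}\qquad\text{and}\qquad\sum_U(-1)^{|U|}t^{9-r(U)},$$
which are equal. But the $x$-pair $(12,34)$ has excess $-2$.
\end{exa}

\section{LL Lattices}\label{s_ll}

Suppose that $L$ has a maximal chain $\mh=x_0\prec x_1\prec\dots\prec x_n=\Mh$
of left-modular elements. The \emph{level} $A_i$ is the set of atoms which lie
below $x_i$ and not below $x_{i-1}$. In this section $\rho(y)$ is the number of
levels having an atom below $y$. A \emph{transversal} is a set of atoms from
distinct levels. The \emph{level condition} says that no atom of any $A_i$ lies
below the join of a transversal contained in $A_{i+1}\cup\dots\cup A_n$. When it
holds, $L$ is an \emph{LL lattice}, and Blass and Sagan~\cite{BS} proved that
\begin{equation}\label{e_BS}
\chi(L,t)=\prod_{A_i\ne\emptyset}(t-|A_i|).
\end{equation}
(We use the normalization of \cite[Theorem 5.2]{LS}.) The method of
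Theorem~\ref{t_main}(ii) gives the converse, and here no sign condition is
needed.

\begin{thm}
For a lattice with a maximal chain of left-modular elements, \eqref{e_BS}
holds only if the level condition does.
\end{thm}
\begin{proof}
Suppose $\mh<b\le x_i$ and $b\mt x_{i-1}=\mh$. Any $b'$ with $\mh<b'<b$ would
have the same meet and join with $x_{i-1}$ as $b$ does, contrary
to~\eqref{e_lm}. So $b\in A_i$. Applying Lemma~\ref{l_gre} to $x_{i-1}$ in
$[\mh,x_i]$ for $i=1,\dots,n$, we find that $\mu(y)=\sum(-1)^{|T|}$, summed over
the transversals $T$ with join $y$. Hence the difference of the two sides
of~\eqref{e_BS} is
$$\sum_T(-1)^{|T|}\big(t^{\rho(\Mh)-\rho(\bigvee T)}-t^{\rho(\Mh)-|T|}\big).$$
We always have $\rho(\bigvee T)\ge|T|$. If the level condition fails, this
inequality is strict for some $T$. Let $k$ be the least size of such a $T$. Then
the coefficient of $t^{\rho(\Mh)-k}$ is $(-1)^{k+1}$ times the number of such
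transversals of size $k$, and so is not zero.
\end{proof}

The criterion of Hallam and Sagan \cite[Theorem 18]{HS} assumes that
$\rho(\bigvee T)=|T|$ for all transversals. Here that equation is a
consequence of the factorization.

\section{NBC Sets and Factorization Theorems}\label{s_nbc}

From now on $L$ is geometric, and $\lhd$ is a linear order on its set $E$ of
atoms. Minima are always taken with respect to $\lhd$. We identify each element
of $L$ with the set of atoms below it, a \emph{flat}, and write $\cl(S)$ for the
join of $S\sbe E$. A \emph{broken circuit} is a set $C-\min C$ where $C$ is a
circuit. A set is \emph{NBC} if it contains no broken circuit. The NBC sets form
the \emph{broken circuit complex}, and deleting the vertex $\min E$ gives the
\emph{reduced} complex. We use the following standard facts; see~\cite{Bjo92,Rot}.
\begin{enumerate}
\item[(A)] NBC sets are independent, and each flat $F$ has exactly $|\mu(F)|$
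NBC bases.
\item[(B)] A set $S$ is NBC if and only if $\min\cl(T)\in T$ for every nonempty
$T\sbe S$.
\item[(C)] If $B$ is a minimal broken circuit and $a=\min\cl(B)$, then
$a\notin B$ and $B\cup\{a\}$ is a circuit.
\end{enumerate}

Call $R\sbe E$ a \emph{factor} if every minimal broken circuit is contained in
$R$ or in $E-R$. Equivalently, the broken circuit complex is the join of its
restrictions to $R$ and $E-R$. The minimal nonempty factors partition $E$, and
we call them the \emph{components}. The factors are exactly the unions of
components.

The first step is to translate factors into generalized rank functions. For
this we use the familiar labeling of covers
$$\la(F,G)=\min(G-F)\qquad(F\prec G).$$

\begin{lem}\label{l_h}
\begin{enumerate}
\item If $S$ is an NBC basis of $F$ and $F\prec G$, then $S\cup\{\la(F,G)\}$ is
an NBC basis of $G$.
\item A set $R$ is a factor if and only if there is a generalized rank function
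$h$ such that, for all $F\prec G$,
\begin{equation}\label{e_h}
h(G)-h(F)=\begin{cases}1&\text{if }\la(F,G)\in R,\\0&\text{otherwise.}\end{cases}
\end{equation}
In that case $h(F)=|S\cap R|$ for every NBC basis $S$ of $F$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $e=\la(F,G)$ and $T\sbe S$. The flat $\cl(T\cup\{e\})$ covers $\cl(T)$, so
it meets $F$ in $\cl(T)$. Its least atom therefore lies either in $\cl(T)$, and
then belongs to $T$, or in $G-F$, and then equals $e$. The first statement
follows from (B).

Suppose that $R$ is a factor, and let $S,S'$ be NBC bases of $F$. Then
$(S\cap R)\cup(S'-R)$ is an NBC subset of $F$, so it is independent and
$|S\cap R|\le|S'\cap R|$. By symmetry equality holds. Thus $h(F)=|S\cap R|$ is
well defined, and the first statement gives~\eqref{e_h}.

Conversely, suppose that $h$ satisfies~\eqref{e_h}. If
$S=\{s_1\rhd s_2\rhd\dots\rhd s_k\}$ is NBC, then by (B) the chain of flats
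$\cl(\{s_1,\dots,s_j\})$ has labels $s_1,\dots,s_k$. So $h(\cl(S))=|S\cap R|$.
Let $B$ be a minimal broken circuit and $a=\min\cl(B)$. For each $b\in B$, the
set $B-b$ is NBC and $\la(\cl(B-b),\cl(B))=a$ by (C). Hence
\begin{equation}\label{e_swap}
(B-b)\cup\{a\}\text{ is an NBC basis of }\cl(B).
\end{equation}
It follows that $|(B-b)\cap R|$ does not depend on $b$. So $B\sbe R$ or
$B\sbe E-R$.
\end{proof}

Call $Y\sbe E$ \emph{closed} if $\cl(B)\sbe Y$ for every minimal broken circuit
$B$ which meets $Y$. Every closed set is a factor.

\begin{lem}\label{l_closed}
A closed set $Y$ is a modular flat. Moreover, for $F\prec G$ we have
$\la(F,G)\in Y$ if and only if $F\jn Y=G\jn Y$.
\end{lem}
\begin{proof}
Among the bases of $\cl(Y)$ contained in $Y$, let $S$ be one for which the sum
of the positions of its elements is least. If $S$ contained a minimal broken
circuit $B$, we could exchange an element of $B$ for $\min\cl(B)\in Y$ and
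decrease this sum. So $S$ is NBC. Since $Y$ is a factor, $S\cup\{e\}$ is NBC,
and so independent, for each $e\notin Y$. Thus $Y$ is a flat.

Let $h$ be the function attached to the factor $Y$ by Lemma~\ref{l_h}, and let
$T$ be an NBC basis of a flat $F$. Then $h(F)=|T\cap Y|\le\rho(F\mt Y)$. Also
$(T-Y)\cup S$ is an NBC subset of $F\jn Y$. Therefore
$$\rho(F\jn Y)\ge\rho(F)-h(F)+\rho(Y)\ge\rho(F)-\rho(F\mt Y)+\rho(Y)
\ge\rho(F\jn Y).$$
So $Y$ is modular and $h(F)=\rho(F)+\rho(Y)-\rho(F\jn Y)$. The last statement
now follows from~\eqref{e_h}.
\end{proof}

A factor need not be closed, and neither need its complement. The key point is
that each factor nevertheless determines a closed set.

\begin{prop}\label{p_key}
Let $R$ be a factor, with $h$ as in Lemma~\ref{l_h}. Then the set
$$Y=\{e\in E\mid h(F\jn e)=h(F)\text{ for all }F\in L\}$$
is closed.
\end{prop}
\begin{proof}
We induct on the rank of $L$. In rank at most $1$ there are no broken circuits.
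Let $B$ be a minimal broken circuit containing some $y\in Y$. Put $P=\cl(B)$,
and let $C$ be the circuit $B\cup\{\min P\}$. Since $h$ is weakly increasing, it
suffices to show that $h(F\jn P)=h(F)$ for all $F$. Suppose not, and choose a
minimal flat $F$ with $h(F\jn P)>h(F)$.

\emph{Step 1: consequences of minimality.}
We have $h(y)=h(\mh)=0$, so $y\notin R$ and hence $B\cap R=\emptyset$. As
$y\in Y$ and $B-y$ is NBC, we get $h(P)=h(\cl(B-y))=0$. Thus $F\ne\mh$.
If $F'\prec F$, then $F\jn P$ covers or equals $F'\jn P$, so
$$h(F\jn P)\le h(F'\jn P)+1=h(F')+1\le h(F)+1\le h(F\jn P).$$
Equality must hold throughout, and therefore
\begin{equation}\label{e_min}
h(F')=h(F'\jn P)=h(F)<h(F\jn P)\qquad\text{for all }F'\prec F.
\end{equation}
Fix a basis $I$ of $F$. Taking $F'=\cl(I-f)$ in~\eqref{e_min} shows that
$f\notin\cl((I-f)\cup P)$ for each $f\in I$. So $I$ is disjoint from $P$, and
$I\cup A$ is independent for every independent $A\sbe P$.

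\emph{Step 2: passing to $[F,\Mh]$.}
This interval is a geometric lattice of smaller rank. Order its atoms $W$
according to their labels $\la(F,W)$. Let $F\le G\prec G'$ and $g=\la(G,G')$. If
an atom $W$ of the interval is below $G'$ and not below $G$, then
$W-F\sbe G'-G$. So the first such atom is $F\jn g$, and $\la(F,F\jn g)=g$.
Consequently $h-h(F)$ satisfies~\eqref{e_h} in $[F,\Mh]$ for the set of atoms
$W$ with $\la(F,W)\in R$, and this set is a factor by Lemma~\ref{l_h}.

By induction, the atoms $W$ such that $h(G\jn W)=h(G)$ for all $G\ge F$ form a
closed set in $[F,\Mh]$. Let $Z\ge F$ be their join. Then $y\in Z$, and
\begin{equation}\label{e_Z1}
h(G\jn Z)=h(G)\qquad\text{for all }G\ge F.
\end{equation}
Furthermore, Lemma~\ref{l_closed} applied in $[F,\Mh]$ shows that
\begin{equation}\label{e_Z2}
\text{if }F\le G\prec G'\text{ and }G\jn Z=G'\jn Z,\text{ then }\la(G,G')\in Z.
\end{equation}

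\emph{Step 3: an atom of $Z$.}
Let $A=C-Z$. Since $A\sbe C-y$, this set is NBC by~\eqref{e_swap}. Let $G$ be
the flat with basis $I\cup A$. We have $G\jn Z\ge F\jn P$, so~\eqref{e_Z1} gives
\begin{equation}\label{e_G}
h(G)\ge h(F\jn P)>h(F).
\end{equation}
In particular $G\ne F$, and we may put $e=\min(G-F)$.

Since $e\notin\cl(I)$, there is some $b\in A$ such that $e$ is not in
$G_b=\cl(I\cup(A-b))$. Then $F\le G_b\prec G$ and $\la(G_b,G)=e$. Because $C$ is
a circuit, $b\in\cl(C-b)\sbe G_b\jn Z$. So $G_b\jn Z=G\jn Z$, and~\eqref{e_Z2}
gives $e\in Z$. Now $h(F\jn e)=h(F)$ by~\eqref{e_Z1}, while $\la(F,F\jn e)=e$.
Hence $e\notin R$.

\emph{Step 4: the contradiction.}
Suppose that $e\in\cl(A)$. As $\cl(A)\sbe G-F$, we get $e=\min\cl(A)$, and so
$e\in A$ by (B). This is impossible, because $e\in Z$ and $A\cap Z=\emptyset$.

So $e\notin\cl(A)$, and there is some $f\in I$ such that $e$ is not in
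$G_f=\cl((I-f)\cup A)$. Let $F'=\cl(I-f)$. By~\eqref{e_min} and~\eqref{e_G},
$$h(G_f)\le h(F'\jn P)=h(F)<h(G).$$
Hence $g=\la(G_f,G)$ belongs to $R$. Since $e\in G-G_f$ and $e\notin R$, we have
$g\lhd e$, which forces $g\in F$. But $F\mt G_f=F'$, so
$g\in F-F'\sbe G-G_f$. Therefore $\la(F',F)=g\in R$ and $h(F)=h(F')+1$,
contrary to~\eqref{e_min}.
\end{proof}

We come to our second main result.

\begin{thm}\label{t_BO}
Let $L$ be a geometric lattice with any linear order on its atoms. Index the
components $K_1,\dots,K_k$ of the broken circuit complex so that
$\min K_1\lhd\dots\lhd\min K_k$. Then
$$X_i=K_1\cup\dots\cup K_i$$
is a modular flat for every $i$. Moreover, the complex does not change if we
reorder $E$ by listing first $K_1$, then $K_2$, and so on, keeping the order
within each component.
\end{thm}
\begin{proof}
The set $X_k=E$ is closed. For $i<k$, apply Proposition~\ref{p_key} to the
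factor $R=E-X_i$. The resulting closed set $Y$ is disjoint from $R$, since
$h(e)=1$ for $e\in R$. If $e\lhd\min R$ and $e\notin F$, then
$\la(F,F\jn e)\unlhd e$, so this label is not in $R$. Thus $Y$ contains every
atom preceding $\min R$, and in particular $\min K_1,\dots,\min K_i$. But $Y$ is
a union of components, so $Y=X_i$. Hence $X_i$ is closed, and it is a modular
flat by Lemma~\ref{l_closed}.

Next let $B\sbe K_i$ be a minimal broken circuit. As $X_i$ is closed,
$\min\cl(B)$ lies in $X_i$, so it precedes $B$ in the new order too. Thus $B$ is
still a broken circuit, and the new complex is contained in the old one. By (A)
they have the same number of faces, so they are equal.
\end{proof}

\begin{cor}
Conjecture~\ref{c_BO} is true.
\end{cor}
\begin{proof}
The atom $\min E$ is in no broken circuit, so $K_1=\{\min E\}$. A nontrivial
join decomposition of the reduced complex therefore means that $k\ge3$. Then
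$X_2$ is a modular flat which contains at least two atoms and is not $E$.
\end{proof}

The NBC subsets of $X_i$ are counted, by size, by the unsigned coefficients of
$\chi([\mh,X_i],t)$. So the factor of $\chi(L,t)$ contributed by the component
$K_i$ is
$$\chi([\mh,X_i],t)/\chi([\mh,X_{i-1}],t),$$
where $X_0=\mh$. In other words, every factorization of $\chi$ which is visible
in a broken circuit complex can be obtained by repeated use of Stanley's
theorem. We can also say exactly how far the complex can be factored.

\begin{cor}
The largest number of components of a broken circuit complex of $L$, over all
orders of $E$, equals the length of a longest chain of modular elements.
\end{cor}
\begin{proof}
One inequality follows from Theorem~\ref{t_BO}. The other is the construction
of Brylawski and Oxley~\cite{BO}. Given a chain of modular flats, order $E$ so
that each flat $X$ of the chain is an initial segment. By modularity,
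$h(F)=\rho(F\mt X)$ increases by at most $1$ along a cover $F\prec G$. It does
increase exactly when $G-F$ meets $X$, that is, when $\la(F,G)\in X$. So each
$X$ is a factor by Lemma~\ref{l_h}.
\end{proof}

When this number equals the rank of $L$, we recover the theorem of Bj\"orner and
Ziegler~\cite{BZ} that some broken circuit complex of $L$ factors completely if
and only if $L$ is supersolvable.

\begin{thebibliography}{99}

\bibitem{ABHMW} K. Adiprasito, A. Bj\"orner, J. Hakavuori, M. Margaritis and
V. Welker, Subadditivity of shifts, Eilenberg--Zilber shuffle products and
homology of lattices, arXiv:2404.16643.

\bibitem{Bjo80} A. Bj\"orner, Shellable and Cohen--Macaulay partially ordered
sets, {\it Trans. Amer. Math. Soc.} {\bf 260} (1980), 159--183.

\bibitem{Bjo92} A. Bj\"orner, The homology and shellability of matroids and
geometric lattices, in ``Matroid Applications'' (N. White, ed.), Cambridge
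University Press, 1992, 226--283.

\bibitem{BW} A. Bj\"orner and J. W. Walker, A homotopy complementation formula
for partially ordered sets, {\it European J. Combin.} {\bf 4} (1983), 11--19.

\bibitem{BZ} A. Bj\"orner and G. M. Ziegler, Broken circuit complexes:
factorizations and generalizations, {\it J. Combin. Theory Ser. B} {\bf 51}
(1991), 96--126.

\bibitem{BS} A. Blass and B. E. Sagan, M\"obius functions of lattices,
{\it Adv. in Math.} {\bf 127} (1997), 94--123.

\bibitem{BO} T. Brylawski and J. Oxley, The broken-circuit complex: its
structure and factorizations, {\it European J. Combin.} {\bf 2} (1981),
107--121.

\bibitem{DGT} G. Denham, M. Garrousian and \c{S}. O. Toh\v{a}neanu, Modular
decomposition of the Orlik--Terao algebra of a hyperplane arrangement,
arXiv:1211.4562.

\bibitem{GPW} V. Gasharov, I. Peeva and V. Welker, The lcm-lattice in monomial
resolutions, {\it Math. Res. Lett.} {\bf 6} (1999), 521--532.

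\bibitem{Gre} C. Greene, On the M\"obius algebra of a partially ordered set,
{\it Adv. in Math.} {\bf 10} (1973), 177--187.

\bibitem{Hal} J. Hallam, Applications of quotient posets, arXiv:1411.3022.

\bibitem{HS} J. Hallam and B. E. Sagan, Factoring the characteristic polynomial
of a lattice, {\it J. Combin. Theory Ser. A} {\bf 136} (2015), 39--63;
arXiv:1403.0666.

\bibitem{Her} J. Herzog, A generalization of the Taylor complex construction,
{\it Comm. Algebra} {\bf 35} (2007), 1747--1756.

\bibitem{Kre} G. Kreweras, Sur les partitions non crois\'ees d'un cycle,
{\it Discrete Math.} {\bf 1} (1972), 333--350.

\bibitem{LS} S.-C. Liu and B. E. Sagan, Left-modular elements of lattices,
{\it J. Combin. Theory Ser. A} {\bf 91} (2000), 369--385; arXiv:math/0001055.

\bibitem{Rav} A. Ravagnani, Whitney numbers of combinatorial geometries and
higher-weight Dowling lattices, arXiv:1909.10249.

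\bibitem{Rot} G.-C. Rota, On the foundations of combinatorial theory I. Theory
of M\"obius functions, {\it Z. Wahrscheinlichkeitstheorie} {\bf 2} (1964),
340--368.

\bibitem{Sta71} R. P. Stanley, Modular elements of geometric lattices,
{\it Algebra Universalis} {\bf 1} (1971), 214--217.

\end{thebibliography}

\end{document}
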